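# Epidemic Population Games Beyond Equilibrium: The Least Long-Run Prevalence Under A Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least long-run average prevalence that a planner can obtain in an SIRS epidemic by paying a population of learning agents to reduce transmission, under a time-averaged budget. Existing designs for epidemic population games stabilize the best affordable endemic equilibrium. We optimize over all time-varying policies and show that this equilibrium is typically not optimal. If immunity wanes faster than an explicit and sharp threshold, the optimum is a time sharing of equilibria given by a linear program. As the waning rate tends to zero, the normalized optimum converges to the convex envelope of the equilibria and a one-parameter family of cycles. In each cycle, restrictions tighten while the disease is nearly absent and are lifted entirely when the wave arrives. For every differentiable convex cost, this limit is strictly below the equilibrium value. In both regimes we construct a payoff mechanism that attains the optimum (asymptotically in the second) without knowing the agents' revision protocol.

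## 1 Introduction

This article has two aims. **(i)** We bound from below the long-run prevalence of a susceptible-infectious-recovered-susceptible (SIRS) disease under every policy that respects an average budget. **(ii)** We meet the bound using incentives offered to boundedly rational agents. The setting is the epidemic population game of Martins, Certório and La [1], which we now recall.

### 1.1 Evolutionary Dynamics Model (EDM)

Agents choose among $n\ge2$ strategies, with transmission rates $\beta_1<\dots<\beta_n$ and intrinsic costs $c_1>\dots>c_n$. We write $\tilde c_i:=c_i-c_n$. The vector $x$ of strategy shares lies in the simplex $\mathbb X$ and determines the transmission rate $B=\beta'x$. Given a reward vector $r$, the payoff is $p=r-c$, and

$$\dot x_i=\mathcal V_i(x,p):=\sum_{j}\big(x_j\mathcal T_{ji}(x,p)-x_i\mathcal T_{ij}(x,p)\big).\tag{EDM}$$

The revision protocol $\mathcal T$ is nonnegative, bounded and Lipschitz [4]. The planner does not know it.

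**Assumption 1.** We have $\mathcal V(x,p)=0$ if and only if $x$ maximizes $p'x$ over $\mathbb X$. Moreover, some differentiable $\mathcal S\ge0$ vanishes exactly where $\mathcal V$ does and satisfies $\partial_x\mathcal S\,\mathcal V+\partial_p\mathcal S\,y\le y'\mathcal V$ for all $y\in\mathbb R^n$.

These properties, Nash stationarity and $\delta$-passivity [5], follow from the hypotheses of [1]. They hold for impartial pairwise comparison protocols such as Smith's [5, 6].

### 1.2 Epidemic Population Game (EPG)

The infectious, recovered and susceptible fractions obey

$$\dot I=(BS-\sigma)I,\qquad \dot R=\gamma I-\omega R,\qquad S=1-I-R.\tag{EPG}$$

The constants are positive and satisfy $\sigma-\omega\le\gamma\le\sigma$, which says that the rates of birth and of loss of immunity are nonnegative. As in [1], $\beta_1>\sigma$ and $I(0)>0$. After shifting the time origin we may assume $R(0)>0$. Set

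$$\eta:=\frac{\omega}{\omega+\gamma},\qquad a:=\frac B\sigma,\qquad a_i:=\frac{\beta_i}\sigma .$$

A *policy* is a measurable function $B:[0,\infty)\to[\beta_1,\beta_n]$.

**Lemma 1.** *For a given initial state, $I$ and $R$ have a positive lower bound that is independent of time and of the policy.*

**Proof.** The derivative of $\ln I-\beta_1R/\omega$ is at least $\beta_1-\sigma-\beta_1I/\eta$. This is positive whenever the function is sufficiently negative. Hence $I$ is bounded below, and the equation for $R$ gives the rest. $\square$

Let $\langle f\rangle_T$ be the average of $f$ over $[0,T]$. We write $f\simeq g$ when $\int_0^T(f-g)\,dt$ is bounded in $T$. By Lemma 1,

$$BS\simeq\sigma,\qquad I\simeq\eta(1-S).\tag1$$

### 1.3 Problem formulation and paper structure

The least cost of maintaining the reproduction number $a$ is

$$C(a):=\min\{\tilde c'x \mid x\in\mathbb X,\ \beta'x=\sigma a\},\qquad a_1\le a\le a_n.\tag2$$

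This function is convex, Lipschitz and strictly decreasing, and $C(a_n)=0$. Our statements about policies hold for *any* $C$ with these properties. Statements about mechanisms refer to (2).

Fix a budget $c^*\in(0,C(a_1))$, and define $a^*=\beta^*/\sigma$ by $C(a^*)=c^*$. The best affordable equilibrium has prevalence $I^*=\eta(1-1/a^*)$.

A reward mechanism is *admissible* if

$$\limsup_{T\to\infty}\langle x'r\rangle_T\le c^*,\qquad \liminf_{T\to\infty}\langle x'(r-\tilde c)\rangle_T\ge0.$$

The second condition requires agents to be compensated on average. Without it, the planner could meet any budget by charging a uniform fee.

**Main Problem:** Determine

$$V(c^*):=\inf\Big\{\limsup_{T\to\infty}\langle I\rangle_T\ \Big|\ B\text{ is a policy},\ \limsup_{T\to\infty}\langle C(a)\rangle_T\le c^*\Big\},$$

and attain it with an admissible mechanism that does not depend on $\mathcal T$.

Since $C(a)\le\tilde c'x$, no admissible mechanism can do better than $V(c^*)$, even one that knows $\mathcal T$. Our results hold for every initial state, so we omit it from the notation.

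**Remark 1.** The formal constraint in [1] is $\limsup x'r\le c^*$, which is interpreted there as a guarantee on the average cost. For a planner who compensates agents at every instant, it forces $\liminf B\ge\beta^*$, and (1) then shows that $I^*$ is optimal. Our improvements come from letting the planner choose when to spend.

**Paper structure:** §2 reviews earlier work. §3 defines the optimal values and the mechanism, and states Theorem 1. §4 compares the optimum with $I^*$, and §5 concludes. Appendix A contains the proof of Theorem 1.

## 2 Motivation and relation to earlier work

Whether an endemic disease is better met with steady or with intermittent restrictions is a basic planning question. The problem is nonconvex, so first-order conditions do not settle it.

The mechanism of [1] stabilizes an endemic equilibrium, as do its extensions to disease mortality [2] and to perturbed best responses [3]. Goenka et al. [7] analyze optimal lockdowns at endemic steady states of an SIRS growth model. Numerical studies point in both directions. Müller et al. [8] find that, without seasonality, optimal SIRS mitigation settles to a constant level. Grass et al. [9] find perpetual waves to be optimal in some instances of a larger model.

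Artstein and Bright [10] and Bright [11] proved that planar long-run average problems reduce to equilibria and simple closed orbits, with alternation among them under averaged constraints. Those general theorems do not identify the orbits or the value. The rearrangement in Step 4 of our proof exploits planarity in the same spirit. The frequency test of Bittanti et al. [12] detects small oscillations that improve on an equilibrium, and Proposition 1 below is a calculation of that kind.

Jardón-Kojakhmetov et al. [13] described uncontrolled SIRS dynamics with slow waning by alternating a final-size map and an entry-exit map. Our cycles are controlled versions of that description. Optimal control of entry-exit phenomena in planar fast-slow systems is studied in [14].

To our knowledge, the sharp threshold, the limiting value and the form of the optimal cycles in Theorem 1 are new, as are the matching lower bounds over all policies.

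## 3 A Solution to Main Problem

### 3.1 Equilibria and the envelope $E$

The *score* of a mode of operation is the pair (average cost, average prevalence divided by $\eta$). The *envelope* of a set of scores assigns to $c^*$ the infimum of $m$ over all points $(c,m)$ of its convex hull with $c\le c^*$. It is convex and nonincreasing.

The equilibrium with reproduction number $a$ has score $(C(a),1-1/a)$. Let $E$ be the envelope of these scores. For the cost (2), concavity of $1-1/a$ gives

$$E(c^*)=\min\Big\{\sum_i x_i\Big(1-\frac\sigma{\beta_i}\Big)\ \Big|\ x\in\mathbb X,\ \tilde c'x\le c^*\Big\}.\tag3$$

### 3.2 Pulses and the envelope $L$

We use the coordinates

$$s:=1-\frac R{1-\eta},\qquad \bar I:=\frac{\omega R}\gamma=\eta(1-s),\qquad w:=\ln\frac I{\bar I}.$$

Then $S=s+\bar I-I$ and $I\simeq\eta(1-s)$, and (EPG) becomes

$$\dot s=\omega(1-s)(1-e^w),\qquad \dot w=Bs-\sigma+(\omega+B\bar I)(1-e^w).\tag4$$

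For small $\omega$, the variable $s$ rises slowly between waves and drops quickly during them. The natural clock between waves is $d\tau:=ds/(1-s)$. In the limit, an unmitigated wave joins two points at which

$$\varphi(s):=se^{-a_ns}$$

takes the same value. This function increases up to $s_0:=1/a_n$ and decreases afterwards.

**Definition 1.** A *schedule* is an interval $[u,v]\subset[0,1)$ with $u<v$, together with a measurable $a:[u,v]\to[a_1,a_n]$ such that

$$Y(s):=\int_u^s\big(a(\xi)\xi-1\big)\,d\tau(\xi)\le0,\qquad u\le s\le v.\tag5$$

Its *length* is $\ell:=\int_u^vd\tau$, and its score is

$$(c,m):=\Big(\frac1\ell\int_u^vC(a)\,d\tau,\ \frac{v-u}\ell\Big).$$

It is *sustainable* if $\varphi(u)\ge\varphi(v)$. It is a *pulse* if $\varphi(u)=\varphi(v)$ and it is a cheapest schedule on its interval.

Pulses are indexed by the wave size $\Delta=v-u$:

$$u_\Delta=\frac{\Delta}{e^{a_n\Delta}-1},\qquad v_\Delta=u_\Delta+\Delta,\qquad m(\Delta)=\Delta\Big/\ln\frac{1-u_\Delta}{1-v_\Delta}.\tag6$$

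The number $1/m(\Delta)$ is the mean of the increasing convex function $1/(1-s)$ over an interval of width $\Delta$. The midpoint $\frac\Delta2\coth\frac{a_n\Delta}2$ of that interval increases with $\Delta$. Hence $m$ decreases strictly, from $1-1/a_n$ as $\Delta\to0$ to $0$ as $v_\Delta\to1$. Thus *larger waves give lower average prevalence*.

The interval $[u_\Delta,v_\Delta]$ carries a schedule exactly when $m(\Delta)\ge1-1/a_1$. The cost $c(\Delta)$ of the pulse is then the value of a convex program with the linear constraints (5). The minimum is attained, by weak compactness.

**Definition 2.** $L$ is the envelope of the equilibrium scores together with the pulse scores $(c(\Delta),m(\Delta))$.

The function $L$ depends only on $C$, $a_1$ and $a_n$. The next lemma shows that restrictions never loosen between the waves of a pulse.

**Lemma 2.** *Let a sustainable schedule be cheapest on its interval. Then $Y(v)=0$ and, up to a null set, $a$ is nonincreasing. On each component of $\{Y<0\}$ there is a constant $\nu\ge0$ such that $a(s)$ minimizes $b\mapsto C(b)+\nu sb$ over $[a_1,a_n]$.*

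**Proof.** Sustainability gives $u>0$. Suppose that $Y(v)<0$, and let $z$ be the last zero of $Y$. Then $a=a_n$ on $(z,v)$, since otherwise a small increase of $a$ would reduce the cost. However,

$$\int_z^v(a_ns-1)\frac{ds}s=\ln\frac{\varphi(z)}{\varphi(v)}\ge0.$$

The integrand is negative before $s_0$ and positive after it. Inserting the positive increasing weight $s/(1-s)$ therefore preserves the inequality. This gives $Y(v)\ge0$, a contradiction.

On a component $(z,z')$ of $\{Y<0\}$, put $\nu_\pm(s):=|C'_\pm(a(s))|/s$, with $\nu_+=0$ where $a=a_n$ and $\nu_-=\infty$ where $a=a_1$. Suppose that $\operatorname{ess\,sup}\nu_+>\operatorname{ess\,inf}\nu_-$. We could then reduce the cost by raising $a$ slightly where $\nu_+$ is large and lowering it where $\nu_-$ is small. Doing so inside a compact subinterval, with $\int as\,d\tau$ unchanged, preserves (5). This is impossible, so $\nu:=\operatorname{ess\,sup}\nu_+$ has the stated property.

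The minimizers are nonincreasing in $s$ (they equal $a_n$ if $\nu=0$). The sign of $Y$ near the endpoints then gives $1/z'\le a\le1/z$ on $(z,z')$. Finally, $a=1/s$ almost everywhere on $\{Y=0\}$, so $a$ is nonincreasing on $[u,v]$. $\square$

### 3.3 A payoff mechanism

To *request* a value $a$, the planner picks a minimizer $\bar x$ in (2) and offers

$$r=\tilde c+(\bar x-x)-\big(x'(\bar x-x)\big)\mathbf 1.\tag7$$

This is the potential game of [1, Remark 1], shifted so that $x'r=\tilde c'x$ at all times. Requests are organized in two kinds of mode.

**Hold mode.** Request a constant $a$.

**Pulse mode.** Take a pulse $(u,v,a)$ with $a\not\equiv a_1$. (A pulse with $a\equiv a_1$ has the score of an equilibrium.) For a small tolerance $\epsilon>0$, choose a step function $A$ such that

$$a_1\le A\le(1-\epsilon)a+\epsilon a_1,\qquad a-A=O(\epsilon)\quad\text{on }[u,v].$$

This is possible because $a$ is monotone. Set $A=a_n$ outside $[u,v]$, and let $\zeta:=\frac12\min\{1/a_1-s_0,\,1-1/a_1\}$. Then proceed as follows.

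1. *Start-up.* Request $a_1$ until $|w|\le1$ and $|s-1/a_1|\le\zeta$.
2. *Wave.* Request $a_n$ until $s\le s_0$ and $w\le0$. Record the value $\hat u$ of $s$.
3. *Quiet phase.* Request $a_1$ if $\hat u>u$, and $A(s)$ if $\hat u\le u$, until $s\ge s_0$ and $w\ge-1$. Return to 2.

**Time sharing.** Given finitely many modes and weights $\theta_j$ summing to one, run mode $j$ afresh for $\theta_jk$ days in round $k=1,2,\dots$

### 3.4 Main result

**Theorem 1.** *Let $c^*\in(0,C(a_1))$, and define*

$$\beta_c:=\sigma+\frac{\omega(\omega+\gamma)}\gamma .$$

*The following hold from every initial state.*

**(a) All parameters.** *We have $V(c^*)\le\eta E(c^*)$. One time sharing of hold modes is admissible and gives $\langle I\rangle_T\to\eta E(c^*)$ under every protocol satisfying Assumption 1.*

**(b) Fast waning.** *If $\beta_n\le\beta_c$, then*

$$V(c^*)=\eta E(c^*).$$

*The threshold is sharp. If $\beta_n>\beta_c$, then $V<\eta E$ for some budget and some finite set of strategies with the same $\beta_1$ and $\beta_n$.*

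**(c) Slow waning.** *Fix $\sigma,\beta_1,\beta_n$ and $C$, and let $\omega\to0$ with $\gamma\in[\sigma-\omega,\sigma]$. Then*

$$L(c^*)-O\Big(\omega\ln\frac1\omega\Big)\le\frac{V(c^*)}\eta\le L(c^*)+o(1).$$

*For each $\varepsilon>0$ there is a time sharing of hold and pulse modes, chosen independently of the protocol, with the following property. For every protocol satisfying Assumption 1 and all sufficiently small $\omega$, it is admissible and $\limsup\langle I\rangle_T\le\eta(L(c^*)+\varepsilon)$.*

How small $\omega$ must be in the last statement depends on the protocol, but not on the initial state. The lower bounds in (b) and (c) also hold for $\liminf\langle I\rangle_T$.

### 3.5 Proving Theorem 1: outline and technical issues

The main work is in the lower bounds. For (b), we construct a storage function in the sense of Willems [16], starting from the algebraic identity

$$\sigma\Big(\frac\sigma B-S\Big)=\frac{(BS-\sigma)^2}B-S(BS-\sigma).\tag8$$

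Part (c) faces three obstacles. **(i)** A policy may vary on any time scale, so its trajectory need not consist of well separated waves. We split each instant into two weighted parts, one comparable with equilibria and the other with schedules. **(ii)** These schedules need not be sustainable. We cut and reassemble them so that all but boundedly many are nearly so. **(iii)** A sustainable schedule may involve a mitigated wave. A concavity argument shows that such schedules do not lower the envelope.

## 4 Comparing the optimum with the endemic equilibrium

**Corollary 1.** **(i)** *For the cost (2), suppose that the best affordable equilibrium uses more than one strategy. Then $V(c^*)<I^*$ for all epidemic parameters.*

**(ii)** *Define $\Delta^*$ by $m(\Delta^*)=1-1/a^*$. If*

$$|C'_-(a^*)|<e^{a_n\Delta^*}|C'_+(a^*)|,$$

*and in particular if $C$ is differentiable at $a^*$, then $\lim_{\omega\to0}V(c^*)/I^*<1$.*

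**Proof.** Part (i) follows from Theorem 1(a), (3) and strict concavity of $1-1/a$.

For (ii), the constant $a^*$ is a schedule on $[u,v]=[u_{\Delta^*},v_{\Delta^*}]$, with cost $c^*$ and with $Y<0$ in the interior. If it were cheapest, Lemma 2 would give $|C'_+(a^*)|\le\nu u$ and $\nu v\le|C'_-(a^*)|$. The hypothesis excludes this, since $v/u=e^{a_n\Delta^*}$. Thus $c(\Delta^*)<c^*$. Spending the surplus on the equilibrium $a_1$ gives $L(c^*)<1-1/a^*$. $\square$

The hypothesis of (i) covers Case I of [1], which includes all but finitely many budgets. Part (ii) applies even to costs so convex that time sharing of equilibria brings no gain.

**Remark 2 (Size of the gain).** By (1), $\beta_n(1-S)\ge B(1-S)\simeq B-\sigma$. Jensen's inequality then gives $V(c^*)\ge(\beta^*/\beta_n)I^*$ for all parameters. By (3), equality is approached when $n=2$ and $\beta_1\downarrow\sigma$. Hence $I^*/V$ can be arbitrarily close to the unmitigated reproduction number $a_n$, and it never exceeds $a_n$.

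**Example 1.** Example 1 of [1] has $a_1=1.5$, $a_2=1.9$ and $c^*=\tilde c_1/2$. Consider the pulse with $\Delta=0.45$, whose interval is approximately $[0.333,0.783]$. It uses $a_2$ until $s\approx0.625$ and $a_1$ from there until the wave.

| Mode of operation | Cost divided by $\tilde c_1$ | Prevalence divided by $\eta$ |
|---|---|---|
| No intervention | 0 | 0.4737 |
| Best equilibrium | 0.5 | 0.4118 |
| Time sharing of equilibria | 0.5 | 0.4035 |
| Pulse, as $\omega\to0$ | 0.487 | 0.4008 |

Pulses have high peaks. The next result shows that a gain is often possible with $I$ eventually confined to an arbitrarily small neighborhood of $I^*$. It also yields the sharpness in Theorem 1(b).

**Proposition 1.** *Let $C$ be twice continuously differentiable near $a^*$. Put $\kappa:=-a^*C''(a^*)/C'(a^*)$, $d:=\omega+\beta^*I^*$, $k_0^2:=\omega(\beta^*-\sigma)$ and*

$$Q(k):=\frac{k^2(k_0^2-\omega d-k^2)}{(k_0^2-k^2)^2+d^2k^2}.$$

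*If $\kappa<2+2Q(k)$ for some $k>0$, then arbitrarily small periodic perturbations of $\beta^*$ meet the budget and have average prevalence below $I^*$. Moreover, $Q$ takes positive values if and only if $\beta^*>\beta_c$.*

**Proof.** Take $B=\beta^*(1+b)$ with $b=h\cos kt+\theta$. Choose $\theta=\kappa h^2/4+o(h^2)$ so that the average cost is $c^*$. The equilibrium is globally attracting [15] and linearly stable. For small $h$ there is therefore a nearby attracting periodic orbit, which is reached by first holding $B=\beta^*$.

Let brackets denote averages on that orbit. Linearizing (4) gives $\ddot w+d\dot w+k_0^2w=\sigma\dot b$, so

$$\langle w^2\rangle=\frac{\sigma^2k^2h^2/2}{(k_0^2-k^2)^2+d^2k^2}+o(h^2).$$

Since $BS-\sigma=\dot I/I=\dot w+\dot R/R$, integration by parts gives $\langle S(BS-\sigma)\rangle=\langle\dot Rw\rangle$. Let $R^*$ be the equilibrium value of $R$. By (8),

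$$\sigma\langle\sigma/B-S\rangle=(k^2+\omega^2-\omega\beta^*R^*)\langle w^2\rangle/\beta^*+o(h^2).$$

We have $\omega\beta^*R^*-\omega^2=k_0^2-\omega d=\omega(1-\eta)(\beta^*-\beta_c)$, which proves the last claim. Adding the expansion of $\langle1-\sigma/B\rangle$ and using (1) gives

$$\frac{\langle I\rangle-I^*}\eta=\frac{h^2}{4a^*}\big(\kappa-2-2Q(k)\big)+o(h^2).\qquad\square$$

## 5 Conclusions

Under an average budget, the best endemic equilibrium is typically not the best policy. We determined the optimum exactly when $\beta_n\le\beta_c$, and asymptotically when immunity lasts much longer than infection. In both regimes, incentives attain it without knowledge of the agents' protocol.

For fixed $\omega$ with $\beta_n>\beta_c$ we have bounds but no exact formula. Our objective also does not penalize peaks, and the troughs of a pulse are deep enough for extinction and importation to matter in a finite population. The optimum under prescribed upper and lower limits on $I$ remains open.

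## Appendix A. Proof of Theorem 1

**Proof structure:** Step 1 proves (a), and Step 2 proves (b). Steps 3 and 4 give the lower bound in (c), and Step 5 gives the upper bound. For a general $C$, the upper bounds on $V$ follow from the same arguments with $B$ set directly to $\sigma$ times the request.

### A.1 Step 1: requests are followed

Under (7), $p$ equals $\bar x-x$ plus a multiple of $\mathbf 1$. Since $\mathbf 1'\mathcal V=0$, Assumption 1 gives $\frac d{dt}\mathcal S\le-|\mathcal V|^2$. Also, $p'(\bar x-x)=|\bar x-x|^2$, so $x$ is a best response exactly when $x=\bar x$. Thus $\mathcal S$ is a strict Lyapunov function on the compact set $\mathbb X$, and

$$x(t)\to\bar x\quad\text{uniformly over the state at which the request is made.}\tag9$$

By Lemma 1, the whole trajectory stays in one compact subset of $\{I>0,\,R>0\}$. Hence (1) and (9) show that the averages of $(x'r,I/\eta)$ over a block spent in a hold mode converge to the equilibrium score as the block grows, uniformly in its starting time.

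Round $k$ lasts $k$ days, a vanishing fraction of the elapsed time. Time sharing therefore realizes any finite convex combination of equilibrium scores. These scores form a compact set, so one such combination attains $E(c^*)$. **This proves (a).**

### A.2 Step 2: a storage function for $\beta_n\le\beta_c$

The equilibrium for the rate $\beta_c$ is $R_c=\omega/\beta_c$, $I_c=\omega R_c/\gamma$. Put

$$y:=I/I_c,\qquad z:=R/R_c,\qquad G:=(BS-\sigma)/\omega.$$

Then $\dot y=\omega Gy$ and $\dot z=\omega(y-z)$. Because $B\le\beta_c$, we have $G\le1-z+\frac\omega\gamma(1-y)$. Therefore $G-y+z\le(1+\frac\omega\gamma)(1-y)$, and

$$(G-y+z)^2\ge(y-1)_+^2.\tag{10}$$

Both $G\simeq0$ and $(1-I)G\simeq0$, so (8) gives

$$\sigma\Big(\frac\sigma B-S\Big)\ge\frac{\omega^2G^2}{\beta_c}-\omega SG\simeq\frac{\omega^2}{\beta_c}\big(G^2+(z-1)G\big).\tag{11}$$

Let $\psi(y):=y-1-\ln y$ and $W:=\psi(y)+z\psi(y/z)$. Differentiating, we obtain

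$$G^2+(z-1)G-\dot W/\omega=(G-y+z)^2-(y-z)\big(\psi(y)-\psi(z)\big).$$

Here $\dot W\simeq0$. Also $(y-z)\psi(z)\mathbf 1_{z>1}\simeq0$, since it is the time derivative of a function of $z$. By (10), it remains to check that

$$D:=(y-1)_+^2-(y-z)\big(\psi(y)-\psi(z)\mathbf 1_{z\le1}\big)\ge0.$$

The function $\psi$ is nonnegative and decreases on $(0,1]$. There are three cases.

- If $y<z$, the last factor is nonnegative, so $D\ge0$.
- If $z\le y\le1$, the last factor is nonpositive, so $D\ge0$.
- If $y\ge z$ and $y>1$, then $D\ge(y-1)^2-y\psi(y)=y\ln y-y+1\ge0$.

From (1) and (11), every policy therefore satisfies

$$\langle I\rangle_T\ge\eta\langle1-1/a\rangle_T-O(1/T)\ge\eta E\big(\langle C(a)\rangle_T\big)-O(1/T).$$

As $E$ is nonincreasing and continuous at $c^*$, it follows that $V(c^*)\ge\eta E(c^*)$.

Now let $\beta_n>\beta_c$, and take $C(a)=1/a-1/a_n$. The equilibrium scores lie on a line, so $\eta E(c^*)=I^*$. Also $\kappa=2$. Choose $c^*$ so that $\beta^*>\beta_c$. Proposition 1 gives a policy of cost $c^*$ with average prevalence strictly below $\eta E(c^*)$.

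Replace $C$ by its linear interpolant on a fine grid, which is the cost (2) of a finite strategy set. This leaves $E$ unchanged and raises the cost of that policy by an arbitrarily small amount. The strict inequality survives at the slightly larger budget. **This proves (b).**

### A.3 Step 3: pulses and equilibria dominate sustainable schedules

A supporting line of $L$ at $c^*$ gives $\lambda\ge0$ such that every equilibrium and every pulse satisfies

$$m+\lambda c\ge\rho:=L(c^*)+\lambda c^*.\tag{12}$$

Let $\rho_e\ge\rho$ be the minimum of $m+\lambda c$ over equilibria. For all real $s$ and all $a\in[a_1,a_n]$,

$$1-s+\lambda C(a)-\rho_e\ge\frac1a-s=\frac{(as-1)^2}a-s(as-1)\ge-s(as-1).\tag{13}$$

**Lemma 3.** *Every sustainable schedule satisfies (12). Moreover, for each $\varepsilon>0$ there is $\delta>0$ such that $m+\lambda c\ge\rho-\varepsilon$ for every schedule with $\varphi(u)\ge\varphi(v)-\delta$.*

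**Proof.** *Compactness.* Integrate (13) over a schedule. Since $-\ell\le Y\le0$,

$$-\int_u^v s\,dY=-vY(v)+\int_u^v Y\,ds\ge-(v-u)\ell.$$

Thus every schedule satisfies

$$m+\lambda c\ge\rho_e-(v-u).\tag{14}$$

From $Y(v)\le0$ we also obtain $u\le1/a_1$, $m\ge1-1/a_1$ and $\ell\le a_1/(a_1-1)$. Hence $v$ is bounded away from $1$.

Consider a sequence of schedules with $v-u$ bounded below. Along a subsequence, the endpoints converge and $a$ converges weakly. The limit is a schedule, and the cost is lower semicontinuous because $C$ is convex. In view of (14), the second assertion therefore follows from the first.

*A minimal counterexample.* Suppose that the infimum $\rho'$ of $m+\lambda c$ over sustainable schedules is less than $\rho$. Then $\lambda>0$, because $m\ge1-1/a_1$. By compactness the infimum is attained, and Lemma 2 applies to the minimizer. It is not a pulse, so $\varphi(u)>\varphi(v)$.

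Let $f:=1-s+\lambda C(a)-\rho'$, so that $\int_u^vf\,d\tau=0$. If $z\in(u,v)$ is a zero of $Y$, the restriction to $[z,v]$ is a sustainable schedule. Hence $\int_u^zf\,d\tau\le0$ for every zero $z\in(u,v]$, and (14) gives $z-u\ge\rho_e-\rho'$. There is consequently a first zero $z>u$, which we now fix. The function $a$ is not constant on $(u,z)$, since that piece would otherwise have the score of an equilibrium.

Let $\nu$ be the multiplier of Lemma 2 on $(u,z)$, and define the concave function

$$g(s):=1-s-\rho'+\lambda\min_{a_1\le b\le a_n}\big(C(b)+\nu(bs-1)\big).$$

Since $Y(z)=0$, we have $\int_u^zg\,d\tau=\int_u^zf\,d\tau\le0$.

Whenever $b=1/s$ attains the minimum, $g(s)\ge\rho_e-\rho'>0$. This happens at a minimum point of $Y$ in $(u,z)$, because there $a(s-)\le1/s\le a(s+)$ and $a$ is nonincreasing. We will show that $g(u)\ge0$ and $g(z)\ge0$. Concavity then gives $\int_u^zg\,d\tau>0$, a contradiction.

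*An offsetting variation.* Choose a compact interval $J\subset(u,z)$ in whose interior $a$ is not constant. Replace $a(s)$ by $a(s+\theta)$ on $J$. By monotonicity, this changes $a$ by $O(|\theta|)$ in $L^1$. It changes $\int as\,d\tau$ by an amount that is continuous in $\theta$, of the opposite sign, and of exact order $|\theta|$.

The change in $\int(C(a)+\nu as)\,d\tau$ is only $O(\theta^2)$. Indeed, the minimizing property bounds the pointwise change between $0$ and $\nu|\theta|\,|a(s+\theta)-a(s)|$.

We can thus offset any $O(h)$ change in $\int(as-1)\,d\tau$ made elsewhere, while keeping $Y<0$ on $J$. The offset changes $\int\big(f+\lambda\nu(as-1)\big)d\tau$ by $O(h^2)$. After the offset, this integral equals $\int f\,d\tau$, which is nonnegative for every sustainable schedule.

*The left endpoint.* Prepend $[u-h,u]$ with the constant value $a(u+)\le1/u$, and offset on $J$. This does not raise $Y$ before $J$ and leaves it unchanged after $J$. For small $h$ the new schedule is sustainable, since $\varphi(u)>\varphi(v)$. Hence $hg(u)/(1-u)+o(h)\ge0$, and $g(u)\ge0$.

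*The right endpoint.* Use the constant value $a(z-)\ge1/z$ on $[z,z+h]$, and offset on $J$. The offset lowers $Y$ between $J$ and $z$, and the difference is recovered monotonically by $z+h$. So (5) still holds.

If $z=v$, the longer schedule is sustainable, and we obtain $g(z)\ge0$ as before. If $z<v$, we obtain

$$C(a(z-))+\nu z\,a(z-)\ge C(a(z+))+\nu z\,a(z+).$$

Thus $a(z+)$, like $a(z-)$, attains the minimum defining $g(z)$. By convexity so does $1/z$, which lies between them. Hence $g(z)>0$. $\square$

### A.4 Step 4: the lower bound for an arbitrary policy

Put $f:=1-s+\lambda C(a)-\rho$. We will prove that every policy satisfies

$$\liminf_{T\to\infty}\langle f\rangle_T\ge-O\big(\omega\ln(1/\omega)\big).\tag{15}$$

Together with the budget and $I\simeq\eta(1-s)$, this is the lower bound in (c).

In this step, $O(1)$ denotes a bound independent of $T$ and of the policy. It may depend on $\omega$ and on the initial state, through Lemma 1. By approximation in $L^1[0,T]$, we may assume that $B$ is a step function. Then $w$ is piecewise analytic, so $\{w<0\}$ and $\{w>0\}$ have finitely many components in $[0,T]$. We call these *rises* and *falls*, according to the motion of $s$.

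Split $f=\chi f+(1-\chi)f$, where $\chi:=\min\{1,e^w\}$.

**The part $\chi f$.** By (13) and (4),

$$\sigma\chi f\ge-s\chi\dot w-s\chi(\omega+B\bar I)(e^w-1).$$

Since $\omega(e^w-1)=\dot R/R\simeq0$ and $e^w-1\ge-1$, we have $\int_0^T|e^w-1|\,dt\le2T+O(1)$. For small $\omega$, also $|s|\le1$ and $\bar I\le\omega/\gamma$. The last term thus has integral at least $-O(\omega)T-O(1)$.

Let $X(w):=e^w$ for $w\le0$ and $X(w):=1+w$ for $w>0$, so that $dX/dw=\chi$. Integrating by parts,

$$-\int_0^Ts\chi\dot w\,dt=\int_0^TX\dot s\,dt+O(1)\ge-\omega\int_{\{w>0\}}(1+w)(1-s)(e^w-1)\,dt-O(1).$$

From $\eta(1-s)e^w=I\le1$ we get $(1+w)(1-s)=O(\ln(1/\omega))$ on $\{w>0\}$. Therefore

$$\int_0^T\chi f\,dt\ge-O\big(\omega\ln(1/\omega)\big)T-O(1).\tag{16}$$

**A constraint on falls.** Let $K:=\bar I(e^w-1-w)$. Wherever $w\ne0$, (4) gives

$$(\gamma+\omega)\frac{dK}{ds}=\sigma-BS+\omega w,\qquad S=s-K-\bar Iw.\tag{17}$$

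Assume that $\omega\le\gamma e^{-a_n}/a_n$. On a fall we then have $a_nK\le w$. Indeed, $K\le1$ settles the case $w\ge a_n$. If $w<a_n$, then $I\le1/a_n$, and we use $K\le Iw$.

Since $BS\le\beta_n(s-K)$ and $\gamma\le\sigma$, (17) implies

$$(\gamma+\omega)\frac d{ds}\big(Ke^{-a_ns}\big)\ge\sigma(1-a_ns)e^{-a_ns}=\sigma\varphi'(s).$$

As $K$ vanishes at both ends of a complete fall, $\varphi(s)$ is at least as large at the end of the fall as at its beginning.

**A constraint on rises.** Discard the first and last rises. Let the remaining ones carry $s$ across the intervals $[u_k,v_k)$, in chronological order. A rise ends with $w=0$ and $\dot w\ge0$ from the left, so (4) and the constraint on falls give

$$v_k\ge s_0,\qquad 0<u_{k+1}\le v_k,\qquad\varphi(u_{k+1})\ge\varphi(v_k).\tag{18}$$

The same reasoning, applied to the first discarded rise, gives $u_1>0$.

On a rise, $Z:=\frac\omega\sigma(1+w-e^w)$ is nonpositive, and

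$$\frac{dZ}{ds}=\frac{as-1+(\omega+B\bar I)(1-e^w)/\sigma}{1-s}\ge\frac{as-1}{1-s}.\tag{19}$$

Let $Z_k(s)$ be this function on rise $k$, extended by zero. It is Lipschitz. On each rise $(1-\chi)\,dt=d\tau/\omega$, and off the rises $1-\chi=0$. Thus $\omega\int_0^T(1-\chi)f\,dt$ equals the sum of $\int f\,d\tau$ over the retained rises, up to $O(1)$.

**Rearranging the rises.** Let $N(s)$ count the intervals $[u_k,v_k)$ that contain $s$. At each $s$, rank these rises by increasing $Z_k(s)$, breaking ties by index. A *layer of rank $j$* is a component $[u,v)$ of $\{N\ge j\}$, equipped at each $s$ with the value of $a$ used by the rise of rank $j$. Passing from rises to layers preserves the total length, which is at most $\omega T$, and the total of $\int f\,d\tau$.

Every layer is a schedule. To see this, let $Z^{(j)}$ be the $j$-th smallest of all the $Z_k$. It is Lipschitz and nonpositive. It vanishes where $N<j$, and hence at $u$ by continuity. Almost everywhere on the layer, its derivative is that of the function $Z_k$ of rank $j$. By (19), $Y\le Z^{(j)}\le0$.

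Layers with $u\ge s_0$ are sustainable. Let $u^1\le\dots\le u^M$ be those $u_k$ that are less than $s_0$. By (18), $N$ is nondecreasing below $s_0$. So the other layers are $[u^j,v^j)$, one for each rank $j\le M$. We claim that

$$\varphi(v^j)\le\varphi(u^{j+1}),\qquad j<M.\tag{20}$$

Put $y:=u^{j+1}$, and let $\bar y>s_0$ satisfy $\varphi(\bar y)=\varphi(y)$. There are indices $k_0<\dots<k_j$ with $u_{k_i}\le y$. For $i\ge1$, (18) gives $v_{k_i-1}\ge\bar y$. The rises numbered $k_{i-1},\dots,k_i-1$ therefore cover $[y,\bar y)$. These $j$ groups are disjoint, so $N\ge j$ on $[y,\bar y)$. Hence $v^j\ge\bar y$, which proves (20).

By (20), the deficits $\varphi(v^j)-\varphi(u^j)$ with $j<M$ are bounded by the nonnegative increments $\varphi(u^{j+1})-\varphi(u^j)$, whose sum is at most $1$. Take $\varepsilon$ and $\delta$ as in Lemma 3. At most $1+1/\delta$ layers fail its hypothesis, and each of them has bounded length. Consequently,

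$$\int_0^T(1-\chi)f\,dt\ge-\varepsilon T-O(1),$$

where the constant now also depends on $\varepsilon$. Add (16), divide by $T$, and let $T\to\infty$ and then $\varepsilon\to0$. **This proves (15).**

### A.5 Step 5: the pulse mode realizes its score

Fix a pulse $(u,v,a)$ with $a\not\equiv a_1$, a tolerance $\epsilon$ and a protocol. Here $o(1)$ refers to $\omega\to0$, uniformly over the stated starting conditions and over $x$. For $s\in(s_0,1)$, let $\Phi(s)\in(0,s_0)$ solve $\varphi(\Phi(s))=\varphi(s)$.

**Start-up.** Let $(I_1,R_1)$ be the equilibrium for $\beta_1$. The Lyapunov function $U:=I-I_1\ln I+\frac{\beta_1}{2\gamma}(R-R_1)^2$ of [15] satisfies

$$\dot U=-\beta_1(I-I_1)^2-\frac{\beta_1\omega}\gamma(R-R_1)^2+(B-\beta_1)S(I-I_1).$$

By Lemma 1, $U$ is bounded along the trajectory. By (9), $B\to\beta_1$ during start-up. For fixed $\omega$ and initial state, start-up thus ends within a time that is bounded over all restarts.

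**Waves.** *Suppose that a wave starts with $|w|\le1$ and with $s=\hat v$ in a fixed compact subset of $(s_0,1)$. Then it lasts $o(1/\omega)$ days, and it ends with $w=0$ and $s=\Phi(\hat v)+o(1)$.*

Put $w_1:=\frac12\ln(1/\eta)$. While $w\le w_1$, (4) gives

$$\dot s=O(\sqrt\omega),\qquad\dot w=Bs-\sigma+O(\sqrt\omega).\tag{21}$$

By (9), after a bounded time $\dot w$ exceeds a positive constant. So $w$ reaches $w_1$ after a time of exact order $\ln(1/\omega)$, with $s=\hat v+o(1)$. From then on, $B=\beta_n+o(1)$.

While $w\ge w_1$, $s$ decreases at a rate at least a constant times $\sqrt\omega$. Hence $w$ returns to $w_1$ within $O(\omega^{-1/2})$ days. During this stretch $w=O(\ln(1/\omega))$, so (17) gives

$$\frac d{ds}(Ke^{-a_ns})=\varphi'(s)+o(1).$$

At both ends of the stretch $K=o(1)$. At its end, therefore, $\varphi(s)=\varphi(\hat v)+o(1)$. Also $\dot w\le0$ there, so $s\le s_0+o(1)$. Thus $s=\Phi(\hat v)+o(1)$. By (21), $w$ then decreases to zero within $O(\ln(1/\omega))$ days, while $s$ changes by $o(1)$. This proves the claim.

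**Quiet phases.** Fix $\bar u<s_0$ larger than both $u$ and $\Phi(1/a_1-\zeta)$. Let a quiet phase start at $s=\hat u\in[0,\bar u]$ and $w=0$. Denote the requested function, $a_1$ or $A$, by $\hat A$, and put

$$\hat Y(s):=\int_{\hat u}^s\big(\hat A(\xi)\xi-1\big)\,d\tau(\xi).$$

There is $\hat v\in(s_0,1)$ such that $\hat Y$ is negative on $(\hat u,\hat v)$ and positive on $(\hat v,1)$. This is clear for $\hat A=a_1$. For $\hat A=A$ it holds with $\hat v>v$, because $a\not\equiv a_1$ gives

$$\int_u^s(A\xi-1)\,d\tau\le\epsilon\int_u^s(a_1\xi-1)\,d\tau<0,\qquad u<s\le v.$$

In each of the two cases, $\hat v$ is continuous in $\hat u$.

While $w\le0$, we have $0\le\dot s\le\omega$ and $\dot w=Bs-\sigma+O(\omega)$. Hence $w$ drops below $-1$ in bounded time, and it keeps decreasing while $s\le(\bar u+s_0)/2$.

Since $s$ increases, the request changes boundedly many times. By (9), $x$ is within $o(1)$ of its target outside a set of values of $s$ of measure $o(1)$. The equality in (19) now gives $Z=\hat Y+o(1)$, uniformly for $s$ bounded away from $1$.

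We have $Z\le0$ and $w\le\sigma Z/\omega$. It follows that $w\to-\infty$ on compact subsets of $(\hat u,\hat v)$, and that the phase ends with $w=-1$ and $s=\hat v+o(1)$. Using $\omega\,dt=d\tau/(1-e^w)$, we obtain

$$\omega\int(1,\ 1-s,\ x'r)\,dt=\int_{\hat u}^{\hat v}\big(1,\ 1-s,\ C(\hat A)\big)\,d\tau+o(1).\tag{22}$$

The ensuing wave adds only $o(1)$ to (22). The next quiet phase starts at $\Phi(\hat v)+o(1)$.

**Approaching the pulse.** Let $\Delta$ be the size of the pulse. Then $m(\Delta)>1-1/a_1$, since $a\not\equiv a_1$.

First take $\hat u\in[u,\bar u]$ and $\hat A=a_1$. Write $\hat u=u_{\Delta'}$ with $\Delta'\le\Delta$. Since $m(\Delta')>1-1/a_1$, we have $\hat Y(v_{\Delta'})<0$. Thus $\hat v>v_{\Delta'}$ and $\Phi(\hat v)<\hat u$. By compactness the decrease is uniform. For small $\omega$, we therefore have $\hat u\le u$ after boundedly many cycles.

Now take $\hat u\le u$. Then $\hat v>v$, so $\Phi(\hat v)$ is uniformly less than $u$, and this case persists. Define

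$$D(y):=\int_y^u(1-a_ns)\,d\tau,\qquad D_0:=\int_u^v(1-As)\,d\tau=O(\epsilon).$$

The equations $\hat Y(\hat v)=0$, $\varphi(u)=\varphi(v)$ and $\varphi(\Phi(\hat v))=\varphi(\hat v)$ give

$$\int_v^{\hat v}(a_ns-1)\,d\tau=D(\hat u)+D_0,\qquad\int_{\Phi(\hat v)}^u(1-a_ns)\frac{ds}s=\int_v^{\hat v}(a_ns-1)\frac{ds}s.$$

Because $d\tau=\frac s{1-s}\cdot\frac{ds}s$ and $s/(1-s)$ is increasing,

$$D(\Phi(\hat v))\le q\,\big(D(\hat u)+D_0\big),\qquad q:=\frac{u(1-v)}{v(1-u)}<1.$$

After boundedly many further cycles, $\hat u=u+O(\epsilon)+o(1)$ and $\hat v=v+O(\epsilon)+o(1)$. By (22), the averages of $(x'r,1-s)$ over all sufficiently long blocks spent in this mode are within $O(\epsilon)+o(1)$ of the score of the pulse.

**Conclusion.** Since $L$ is continuous at $c^*$, some finite convex combination of equilibria and pulses has cost strictly below $c^*$ and has $m<L(c^*)+\varepsilon/2$. Time-share the corresponding modes with a sufficiently small tolerance $\epsilon$. This choice does not involve the protocol.

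For every protocol satisfying Assumption 1 and all sufficiently small $\omega$, we obtain

$$\limsup_{T\to\infty}\langle x'r\rangle_T\le c^*,\qquad \limsup_{T\to\infty}\langle I\rangle_T\le\eta\big(L(c^*)+\varepsilon\big).$$

The mechanism is admissible because $x'r=\tilde c'x$. **This proves (c) and completes the proof of Theorem 1.** $\square$
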